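\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Bog}{{\operatorname{Bog}}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Excitation spectrum of the Bose gas in a large box]
{Excitation spectrum of the mean-field Bose gas\\ in a large box: a short proof}
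\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous Bose gas on a large torus, with the coupling constant
equal to the inverse density. We give a short proof of the theorem of
Derezi\'nski and Napi\'orkowski \cite{DN} that its low lying energy-momentum
spectrum is given by the Bogoliubov approximation, with the same range of
parameters and the same error bounds. Up to constants, the many-body Hamiltonian
and the Bogoliubov Hamiltonian are both sums of squares. We compare the square
roots of their eigenvalues by the triangle inequality.
\end{abstract}
\maketitle

\section{Introduction and main results}

At low energies a weakly interacting Bose gas behaves like a collection of free
{\em quasiparticles}. Their dispersion relation was found by Bogoliubov
\cite{Bo}, who replaced the many-body Hamiltonian by a quadratic one.
Derezi\'nski and Napi\'orkowski \cite{DN} justified this replacement in a mean
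field limit in which the volume grows together with the number of particles. The
purpose of this paper is to give a much shorter proof of their theorem.

We begin with the setting. The potential $v\in L^1(\rr^d)$ is real and even, and
its Fourier transform
$\hat v(\p):=\int v(\x)\e^{-\ii\p\x}\,\mathrm{d}\x$ is integrable and satisfies
$\hat v\geq0$. The particles move on the torus $\Lambda=\rr^d/L\zz^d$, $L\geq1$,
and their momenta lie in $\Xi:=\frac{2\pi}{L}\zz^d$. All sums over momenta run
over $\Xi$. The {\em periodized} potential is
\[
v^L(\x):=L^{-d}\sum_{\p}\hat v(\p)\e^{\ii\p\x}.
\]
As in \cite{DN}, it is part of the setting that $v^L$ tends pointwise to $v$ as
$L\to\infty$. We use this only at the origin. Since
$v^L(\0)\leq n^dv^{nL}(\0)$ for every positive integer $n$, it gives
\begin{equation}\label{per}
\sup_{L\geq1}v^L(\0)<\infty .
\end{equation}

The Hamiltonian
\[
H_N:=-\sum_{i=1}^N\Delta_i+\frac{L^d}{N}\sum_{1\leq i<j\leq N}v^L(\x_i-\x_j)
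\]
acts on the symmetric subspace $\cH_N$ of $L^2(\Lambda^N)$ and commutes with the
total momentum. Let $E_N$ be its lowest eigenvalue. The ground state is unique and
positive \cite[Sect.~XIII.12]{RS}, so it has momentum $\0$. For $\p\in\Xi$ we write
$K_N^1(\p)\leq K_N^2(\p)\leq\cdots$ for the eigenvalues of $H_N-E_N$ with total
momentum $\p$, repeated according to multiplicity, the ground state being left out.

The {\em Bogoliubov dispersion relation} and the {\em Bogoliubov energy} are
\[
e_\p:=|\p|\sqrt{|\p|^2+2\hat v(\p)},\qquad
E_\Bog:=-\frac12\sum_{\p\neq\0}\big(|\p|^2+\hat v(\p)-e_\p\big).
\]
Consider all finitely supported, nonzero families $(n_\k)_{\k\neq\0}$ of
nonnegative integers with $\sum n_\k\k=\p$. Their energies $\sum n_\k e_\k$,
listed in nondecreasing order, will be denoted
$K_\Bog^1(\p)\leq K_\Bog^2(\p)\leq\cdots$.

We can now state the result, which is Theorem 1.1 of \cite{DN}.

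\begin{thm}\label{thm}
For every $c>0$ there are constants $C$ and $c_1>0$, depending only on $v$, $d$
and $c$, with the following properties.
\begin{enumerate}
\item Suppose that $L^{2d+2}\leq cN$.
\begin{enumerate}
\item We have
\[
E_N\geq\tfrac12\hat v(\0)(N-1)+E_\Bog-CN^{-1/2}L^{2d+3}.
\]
\item Whenever $K_N^j(\p)\leq cNL^{-d-2}$, we have
\begin{align*}
E_N+K_N^j(\p)\geq{}&\tfrac12\hat v(\0)(N-1)+E_\Bog+K_\Bog^j(\p)\\
&-CN^{-1/2}L^{d/2+3}\big(K_N^j(\p)+L^d\big)^{3/2}.
\end{align*}
\end{enumerate}
\item Suppose that $L^{2d+1}\leq cN$ and $L^{d+1}\leq c_1N$.
\begin{enumerate}
\item We have
\[
E_N\leq\tfrac12\hat v(\0)(N-1)+E_\Bog+CN^{-1/2}L^{2d+3/2}.
\]
\item Whenever $K_\Bog^j(\p)\leq cNL^{-d-2}$ and $K_\Bog^j(\p)\leq c_1NL^{-2}$,
we have
\begin{align*}
E_N+K_N^j(\p)\leq{}&\tfrac12\hat v(\0)(N-1)+E_\Bog+K_\Bog^j(\p)\\
&+CN^{-1/2}L^{d/2+3}\big(K_\Bog^j(\p)+L^{d-1}\big)^{3/2}.
\end{align*}
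\end{enumerate}
\end{enumerate}
\end{thm}

We put $K_N^0(\0)=K_\Bog^0(\0):=0$. In both parts, (a) is then the case $j=0$,
$\p=\0$ of (b), and needs no separate proof.

\begin{remark}
\begin{enumerate}
\item In \cite{DN} it is also assumed that $v\geq0$. We do not need this.
\item The proof gives somewhat more than is stated. The error term of order
$N^{-1/2}$ comes out smaller by a factor $L$ in the lower bound and by a factor
$L^{1/2}$ in the upper bound; see \eqref{lowfin} and \eqref{upfin}.
\item The bound \eqref{per} is used in \cite{DN} as well, where $v^L(\0)$ is
written as $v(\0)$. It holds, for instance, if
$\hat v(\p)\leq C(1+|\p|)^{-d-\delta}$ with $\delta>0$. It does not follow from
the integrability and positivity of $v$ and $\hat v$, and for $d\geq2$ the theorem
is false under those conditions alone. An example is given in the Appendix.
\end{enumerate}
\end{remark}

For $L=1$ the excitation spectrum was obtained by Seiringer \cite{S}. His result
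was extended to trapped gases and more general interactions in
\cite{GrS,LNSS,NS}, and to higher orders in \cite{BPS}. For the Gross--Pitaevskii
regime a simplified treatment is given in \cite{HST}. None of these works is
concerned with large $L$. The interest of that limit is that the momentum becomes
continuous; see \cite{CDZ} and the recent discussion in \cite{DP}. We know of no
proof of Theorem \ref{thm} other than the original one.

The proofs in \cite{S,DN} split the two-body potential according to the number of
particles in the zero mode, and estimate the resulting terms one by one. We do not
split it. Instead we write
\[
H_N+\mathrm{const}=T+\frac12\sum_{\k\neq\0}\hat v(\k)\rho_\k^\dagger\rho_\k,\qquad
H_\Bog+\mathrm{const}=T+\frac12\sum_{\k\neq\0}\hat v(\k)\phi_\k^\dagger\phi_\k,
\]
where $T$ is the kinetic energy, $\rho_\k$ is a normalized Fourier mode of the
density, $H_\Bog$ is the Bogoliubov Hamiltonian and
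$\phi_\k=a_\k+a_{-\k}^\dagger$. The square root of either quadratic form is a norm.
By the triangle inequality, the whole comparison reduces to the estimate
\[
\|(\rho_\k-\phi_\k)\Psi\|\leq4N^{-1/2}\|N^>\Psi\|,
\]
where $N^>$ counts the particles with nonzero momentum (Lemma \ref{compare}). It
remains to bound $\|N^>\Psi\|$ on the low energy states of each Hamiltonian, which
takes a few lines in both cases (Lemmas \ref{momN} and \ref{momB}).

In particular, no cubic or quartic terms appear, and the estimating Hamiltonians
and the extended space of \cite{DN} are not needed. The estimate above survives a
sharp cutoff at $N^>=N$. This removes the smooth cutoff and the attendant
commutator estimates, which take up much of the upper bound in \cite{DN}.

Several ingredients are borrowed. The first of the two formulas above is the
identity behind Onsager's inequality; in \cite{S,DN} it serves only for a priori
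bounds. The description of the Bose gas by density modes goes back to Bogoliubov
and Zubarev \cite{BZ}; see also \cite{MV}. The removal of the zero mode is the
Holstein--Primakoff representation \cite{HP}, in the form used in \cite{LNSS}. The
plan of combining the min-max principle with a bound on $(N^>)^2$ is that of
\cite{S,DN}, and the triangle inequality takes the place of their Schwarz
inequality with a parameter. Lemma \ref{momN} is a version of \cite[Lemma 2]{S},
and like it singles out one particle. The identity which shortens its proof is the
one underlying the IMS formula \cite{CFKS}; for other bounds on moments of $N^>$
see \cite{N,NN}. What we believe to be new is the comparison of the two
Hamiltonians as sums of squares.

\section{Miscellanea}

The letter $C$ denotes constants depending only on $v$, $d$ and $c$. We set
\[
\ell:=\frac{L}{2\pi},\qquad w:=\frac12\sum_{\k\neq\0}\hat v(\k).
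\]
Of the potential we will use only that $\hat v$ is even, nonnegative and bounded,
and that $w\leq CL^d$, which is \eqref{per}.

The {\em min-max principle} \cite[Sect.~XIII.1]{RS} will be used in the following
form. Let $A\geq0$ be a self-adjoint operator with discrete spectrum, and let $E_m$
be its $m$th eigenvalue, counted with multiplicity. (If there are fewer than $m$
eigenvalues, then $E_m:=\infty$.) For every $m$-dimensional subspace
$\cK\subset\Dom A^{1/2}$,
\begin{equation}\label{minmax}
\sqrt{E_m}\leq\sup_{0\neq\Psi\in\cK}\frac{\|A^{1/2}\Psi\|}{\|\Psi\|}.
\end{equation}

\section{Second quantization}

Let $\cF$ be the bosonic Fock space over $l^2(\Xi\setminus\{\0\})$, with creation
and annihilation operators $a_\p^\dagger$, $a_\p$. It carries the commuting
operators
\[
T:=\sum_{\p\neq\0}|\p|^2a_\p^\dagger a_\p,\qquad
P:=\sum_{\p\neq\0}\p\,a_\p^\dagger a_\p,\qquad
N^>:=\sum_{\p\neq\0}a_\p^\dagger a_\p .
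\]
We have $N^>\leq\ell^2T$ and
\begin{equation}\label{aa}
\|a_\p\Psi\|\leq\|(N^>)^{1/2}\Psi\|,\qquad
\|a_\p^\dagger\Psi\|\leq\|(N^>+1)^{1/2}\Psi\|.
\end{equation}

A vector of the occupation number basis of $\cH_N$ is determined by the
occupations of the nonzero modes. By forgetting the zero mode we therefore identify
$\cH_N$ with the range of the projection
\[
\Pi:=\one_{[0,N]}(N^>)
\]
in $\cF$. On $\cH_N$ the operators $T$ and $P$ are the kinetic energy and the total
momentum. Moreover, $N^>=\sum_{i=1}^NQ_i$, where $Q$ is the projection onto the
orthogonal complement of the constants in $L^2(\Lambda)$. The zero mode holds
$N-N^>$ particles, so for $\k\neq\0$ we have on $\cH_N$
\begin{equation}\label{zero}
a_\0^\dagger a_\k=\sqrt{N-N^>}\,a_\k,\qquad
a_\k^\dagger a_\0=a_\k^\dagger\sqrt{N-N^>}.
\end{equation}

\section{Bounds on interaction}

Define the {\em density modes} $\rho_\k:=N^{-1/2}\sum_{i=1}^N\e^{-\ii\k\x_i}$.
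Inserting the Fourier series of $v^L$ gives
\[
\frac{L^d}{N}\sum_{i<j}v^L(\x_i-\x_j)
=\frac12\sum_\k\hat v(\k)\big(|\rho_\k|^2-1\big).
\]
Since $|\rho_\0|^2=N$, it follows that
\begin{equation}\label{AN}
A_N:=H_N-\tfrac12\hat v(\0)(N-1)+w
=T+\frac12\sum_{\k\neq\0}\hat v(\k)|\rho_\k|^2 .
\end{equation}
Now put $\phi_\k:=a_\k+a_{-\k}^\dagger$, and let $A_\Bog\geq0$ be the operator on
$\cF$ defined by the quadratic form
\begin{equation}\label{AB}
\|A_\Bog^{1/2}\Psi\|^2
=\|T^{1/2}\Psi\|^2+\frac12\sum_{\k\neq\0}\hat v(\k)\|\phi_\k\Psi\|^2,
\qquad\Psi\in\Dom T^{1/2}.
\end{equation}
This form is closed, because by \eqref{aa} the sum is at most
$4w\|(\ell^2T+1)^{1/2}\Psi\|^2$.

\begin{lemma}\label{compare}
Let $\Psi\in\Dom T^{1/2}\cap\Dom N^>$. Then
\begin{align}
\|A_N^{1/2}\Pi\Psi\|&\leq\|A_\Bog^{1/2}\Psi\|+4\sqrt{w/N}\,\|N^>\Psi\|,
\label{cup}\\
\|A_\Bog^{1/2}\Psi\|&\leq\|A_N^{1/2}\Psi\|+4\sqrt{w/N}\,\|N^>\Psi\|
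\qquad\text{if }\Psi\in\cH_N.\label{clow}
\end{align}
\end{lemma}

\begin{proof}
Let $\k\neq\0$ and $\Theta:=\sqrt{\max(1-N^>/N,0)}$. We have
$\rho_\k=N^{-1/2}\sum_\p a_{\p-\k}^\dagger a_\p$. Separating the terms $\p=\k$ and
$\p=\0$, and using \eqref{zero}, we get
\[
\rho_\k\Pi=\Theta a_\k+a_{-\k}^\dagger\Theta+N^{-1/2}\tau_\k\Pi,\qquad
\tau_\k:=\sum_{\p\neq\0,\k}a_{\p-\k}^\dagger a_\p .
\]
This holds on all of $\cF$, since both sides vanish where $N^>$ exceeds $N$. The
operator $\tau_\k$ is the second quantization of the contraction
$Q\e^{-\ii\k\x}Q$, hence $\|\tau_\k\Pi\Psi\|\leq\|N^>\Psi\|$. Also
$0\leq1-\Theta\leq(N^>/N)^{1/2}$, so \eqref{aa} gives
\[
\|(1-\Theta)a_\k\Psi\|\leq N^{-1/2}\|N^>\Psi\|,\qquad
\|a_{-\k}^\dagger(1-\Theta)\Psi\|\leq\sqrt2\,N^{-1/2}\|N^>\Psi\|.
\]
Adding the three bounds we obtain
\[
\|(\rho_\k\Pi-\phi_\k)\Psi\|\leq4N^{-1/2}\|N^>\Psi\|.
\]
By \eqref{AB} and the triangle inequality, the number
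\[
\Big(\|T^{1/2}\Psi\|^2
+\frac12\sum_{\k\neq\0}\hat v(\k)\|\rho_\k\Pi\Psi\|^2\Big)^{1/2}
\]
therefore differs from $\|A_\Bog^{1/2}\Psi\|$ by at most
$4\sqrt{w/N}\,\|N^>\Psi\|$. By \eqref{AN}, and because $\Pi$ commutes with $T$,
this number is at least $\|A_N^{1/2}\Pi\Psi\|$, with equality if $\Pi\Psi=\Psi$.
\end{proof}

\section{Bogoliubov Hamiltonian}

Up to the constant $w$, the operator $A_\Bog$ is the usual Bogoliubov Hamiltonian.
We recall its diagonalization. For $\p\neq\0$ let
\[
g_\p:=\frac{e_\p}{|\p|^2}=\sqrt{1+\frac{2\hat v(\p)}{|\p|^2}},\qquad
\sigma:=\sum_{\p\neq\0}(g_\p-1).
\]
There are at most $CL^d$ momenta with $0<|\p|\leq1$, and for these
$0\leq g_\p-1\leq C/|\p|\leq CL$. For the others $0\leq g_\p-1\leq\hat v(\p)$. Thus
\begin{equation}\label{sigma}
\sigma\leq CL^{d+1}.
\end{equation}
Put $\beta_\p:=\frac12\log g_\p$, $c_\p:=\cosh\beta_\p$, $s_\p:=\sinh\beta_\p$ and
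\[
b_\p:=c_\p a_\p+s_\p a_{-\p}^\dagger,\qquad\text{so that}\qquad
a_\p=c_\p b_\p-s_\p b_{-\p}^\dagger .
\]
Since $\sum\beta_\p^2<\infty$, this is a Bogoliubov transformation in the standard
sense \cite[Ch.~11]{DG}: we have $b_\p=Sa_\p S^\dagger$ with the unitary operator
$S=\exp\big(\frac12\sum_{\p\neq\0}\beta_\p
(a_\p a_{-\p}-a_\p^\dagger a_{-\p}^\dagger)\big)$,
which commutes with $P$ and maps $\Dom(N^>)^{1/2}$ onto itself.

The coefficients satisfy $e_\p(c_\p^2+s_\p^2)=|\p|^2+\hat v(\p)$ and
$2e_\p c_\p s_\p=\hat v(\p)$. Expanding the squares, we find
\[
\sum_{\k=\pm\p}\Big(|\k|^2a_\k^\dagger a_\k
+\tfrac12\hat v(\k)\phi_\k^\dagger\phi_\k\Big)
=\sum_{\k=\pm\p}\Big(e_\k b_\k^\dagger b_\k+\tfrac12(e_\k-|\k|^2)\Big)
\]
as forms on $\Dom(N^>)^{1/2}$. All terms are nonnegative, so we may sum over the
pairs $\{\p,-\p\}$. The result is
\begin{equation}\label{diag}
A_\Bog=w+E_\Bog+\sum_{\p\neq\0}e_\p b_\p^\dagger b_\p,\qquad
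P=\sum_{\p\neq\0}\p\,b_\p^\dagger b_\p .
\end{equation}

For the rest of the proof we fix $\p$ and $j$, allowing $j=0$ if $\p=\0$, and set
\[
\mu:=E_N+K_N^j(\p)-\tfrac12\hat v(\0)(N-1)+w,\qquad
\nu:=E_\Bog+K_\Bog^j(\p)+w.
\]
By \eqref{AN} and \eqref{diag}, these are the $m$th eigenvalues of $A_N$ and of
$A_\Bog$ in the sector $P=\p$, where $m=j$ for $\p\neq\0$ and $m=j+1$ for $\p=\0$.
Theorem \ref{thm} is an estimate on $\mu-\nu$. The constant trial function gives
$E_N\leq\frac12\hat v(\0)(N-1)$, and $E_\Bog\leq0$. Hence
\begin{equation}\label{rough}
0\leq\mu\leq w+K_N^j(\p),\qquad0\leq\nu\leq w+K_\Bog^j(\p).
\end{equation}

\section{Lower bound}

The first part of Theorem \ref{thm} will be deduced from the following inequality,
which holds for all $N$ and $L$.

\begin{thm}\label{lower}
We have $\sqrt\nu\leq\sqrt\mu+4\sqrt{w/N}\,\big(\ell^2\mu+\ell\sqrt{2w}\big)$.
\end{thm}

We may assume that $\mu$ is finite. We need to bound $N^>$ on the low energy states
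of $A_N$.

\begin{lemma}\label{momN}
If $\Psi\in\Ran\one_{[0,\mu]}(A_N)$ and $\|\Psi\|=1$, then
$\|N^>\Psi\|\leq\ell^2\mu+\ell\sqrt{2w}$.
\end{lemma}

\begin{proof}
Write $A_N=T+F^2$, where $F$ is the function
$\big(\frac12\sum_{\k\neq\0}\hat v(\k)|\rho_\k|^2\big)^{1/2}$ on $\Lambda^N$. Let
$F_i$ be defined in the same way, with the $i$th term deleted from each $\rho_\k$.
By the triangle inequality, $f_i:=F-F_i$ satisfies $|f_i|\leq\sqrt{w/N}$. The
function $F_i$ does not depend on $\x_i$, so it commutes with $Q_i$ as well as with
$f_i$. Therefore, on $L^2(\Lambda^N)$,
\[
Q_iF^2+F^2Q_i-2FQ_iF=[[Q_i,F],F]=[[Q_i,f_i],f_i]\geq-\frac{4w}{N}.
\]
Since $FQ_iF\geq0$, summing over $i$ gives $N^>F^2+F^2N^>\geq-4w$. Furthermore, $T$
commutes with $N^>$ and $T\geq\ell^{-2}N^>$. Hence
\[
\mu\|N^>\Psi\|\geq\Re\langle N^>\Psi|A_N\Psi\rangle
\geq\ell^{-2}\|N^>\Psi\|^2-2w,
\]
and the lemma follows by solving this quadratic inequality.
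\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\cK$ be spanned by the first $m$ eigenvectors of $A_N$ in the sector $P=\p$.
For a unit vector $\Psi\in\cK$, \eqref{clow} and Lemma \ref{momN} give
\[
\|A_\Bog^{1/2}\Psi\|\leq\sqrt\mu+4\sqrt{w/N}\,\big(\ell^2\mu+\ell\sqrt{2w}\big).
\]
Now apply \eqref{minmax} to the restriction of $A_\Bog$ to this sector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (1)]
Let $\lambda:=K_N^j(\p)+L^d$. By \eqref{rough}, $\mu\leq C\lambda$. Theorem
\ref{lower} thus gives $\sqrt\nu\leq\sqrt\mu+CN^{-1/2}L^{d/2+2}\lambda$, and after
squaring
\begin{equation}\label{lowfin}
\nu-\mu\leq CN^{-1/2}L^{d/2+2}\lambda^{3/2}+CN^{-1}L^{d+4}\lambda^2 .
\end{equation}
The hypotheses imply $L^{d+2}\lambda\leq2cN$. So both terms are at most
$CN^{-1/2}L^{d/2+3}\lambda^{3/2}$.
\end{proof}

\section{Upper bound}

In this section we write
\[
\kappa:=K_\Bog^j(\p),\qquad M:=2\ell^2\kappa+3\sigma+3.
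\]
The second part of Theorem \ref{thm} rests on the following counterpart of Theorem
\ref{lower}.

\begin{thm}\label{upper}
If $M<N$, then $\sqrt{1-M^2/N^2}\,\sqrt\mu\leq\sqrt\nu+4\sqrt{w/N}\,M$.
\end{thm}

This time we need to bound $N^>$ on the low energy states of $A_\Bog$.

\begin{lemma}\label{momB}
If $\Psi\in\Ran\one_{[0,\nu]}(A_\Bog)$ and $\|\Psi\|=1$, then $\|N^>\Psi\|\leq M$.
\end{lemma}

\begin{proof}
Let $G:=\sum_{\k\neq\0}g_\k b_\k^\dagger b_\k$. From
$a_\k=c_\k b_\k-s_\k b_{-\k}^\dagger$ we get
\[
a_\k^\dagger a_\k\leq2c_\k^2b_\k^\dagger b_\k
+2s_\k^2\big(b_{-\k}^\dagger b_{-\k}+1\big).
\]
Since $c_\k^2+s_\k^2=1+2s_\k^2=\cosh2\beta_\k\leq g_\k$, summing over $\k$ gives
$N^>\leq2G+\sigma$. Consequently,
\[
\langle\Phi|(N^>+1)\Phi\rangle\leq M\|\Phi\|^2\qquad\text{for }
\Phi\in\mathcal{V}:=\Ran\one_{[0,\ell^2\kappa+1+\sigma]}(G).
\]
The operators $G$ and $A_\Bog$ are diagonal in the same basis, and
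$g_\k\leq\ell^2e_\k$. So \eqref{diag} shows that
$\Psi\in\Ran\one_{[0,\ell^2\kappa]}(G)$. The operator $b_\k$ lowers $G$, while
$b_{-\k}^\dagger$ raises it by $g_\k\leq1+\sigma$. Thus $\Psi$ and all the vectors
$a_\k\Psi$ belong to $\mathcal{V}$, and
\[
\|N^>\Psi\|^2=\sum_{\k\neq\0}\langle a_\k\Psi|(N^>+1)a_\k\Psi\rangle
\leq M\sum_{\k\neq\0}\|a_\k\Psi\|^2=M\langle\Psi|N^>\Psi\rangle\leq M^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\cK$ be spanned by the first $m$ eigenvectors of $A_\Bog$ in the sector
$P=\p$. For a unit vector $\Psi\in\cK$, Lemma \ref{momB}, the inequality
$1-\Pi\leq(N^>/N)^2$ and \eqref{cup} give
\[
\|\Pi\Psi\|^2\geq1-M^2/N^2>0,\qquad
\|A_N^{1/2}\Pi\Psi\|\leq\sqrt\nu+4\sqrt{w/N}\,M .
\]
In particular, $\Pi\cK$ is an $m$-dimensional subspace of the sector $P=\p$ of
$\cH_N$. Now apply \eqref{minmax} to the restriction of $A_N$ to this sector.
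\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (2)]
Let $\lambda:=\kappa+L^{d-1}$. By \eqref{rough} and \eqref{sigma},
$\nu\leq CL\lambda$ and $M\leq C_0L^2\lambda$, where $C_0$ depends only on $v$ and
$d$. Choose $c_1:=1/(4C_0)$. The hypotheses imply $L^2\lambda\leq2c_1N$, hence
$M\leq N/2$ and $(1-M^2/N^2)^{-1}\leq1+M/N\leq2$. Put
$\eta:=4\sqrt{w/N}\,M\leq CN^{-1/2}L^{d/2+2}\lambda$. Theorem \ref{upper} gives
$\mu\leq(1+M/N)(\sqrt\nu+\eta)^2$, and therefore
\begin{equation}\label{upfin}
\mu-\nu\leq4\eta\sqrt\nu+2\eta^2+\frac{M\nu}{N}
\leq CN^{-1/2}L^{d/2+5/2}\lambda^{3/2}+CN^{-1}L^{d+4}\lambda^2 .
\end{equation}
The hypotheses also imply $L^{d+2}\lambda\leq2cN$. So both terms on the right are
at most $CN^{-1/2}L^{d/2+3}\lambda^{3/2}$.
\end{proof}

\appendix
\section{Periodization of the potential}

This appendix is not used in the proof. We show that \eqref{per} does not follow
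from the other assumptions, even if $v\geq0$, and that for $d\geq2$ it cannot simply
be dropped. For $R\geq1$ let
\[
u_R(\x):=\sum_{\n\in\zz^d}\e^{-\pi|\n|^2/R^2}\e^{-\pi R^2|\x-\n|^2}.
\]
By the Poisson summation formula for Gaussians,
\[
\hat u_R(\p)=\e^{-|\p|^2/(4\pi R^2)}\sum_{\n\in\zz^d}\e^{-\pi R^2|\n-\p/(2\pi)|^2}.
\]
Both functions are even and positive. Their $L^1$ norms equal $\hat u_R(\0)$ and
$(2\pi)^du_R(\0)$, and so are bounded uniformly in $R$. Hence
$v:=\sum_{r=1}^\infty r^{-3/2}u_{2^r}$ and $\hat v$ are even, positive and
integrable.

Take $L=1$. If $\p\in2\pi\zz^d$ and $|\p|\leq R$, then
$\hat u_R(\p)\geq\e^{-1/(4\pi)}$. Summing over $r\geq\log_2|\p|$, we find
$\hat v(\p)\geq C^{-1}(\log|\p|)^{-1/2}$ for all nonzero $\p\in2\pi\zz^d$. Thus
\eqref{per} fails. If $d\geq2$, then moreover
\[
-2E_\Bog=\sum_{\p\neq\0}\frac{\hat v(\p)^2}{|\p|^2+\hat v(\p)+e_\p}
\geq C^{-1}\sum_{\p\neq\0}\frac{1}{|\p|^2\log|\p|}=\infty .
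\]
On the other hand, the Fourier series defining $v^L$ is that of the nonnegative
integrable function $\sum_{\n\in\zz^d}v(\x+\n)$ on $\Lambda$, so $E_N\geq0$.
Therefore the inequality in Theorem \ref{thm} (2a) fails for every $N$.

\end{document}
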